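# Complete intersections for all equivariant models and all nondegenerate parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casanellas, Fernández-Sánchez and Michałek described the phylogenetic variety of an equivariant model as a complete intersection around general points of no evolution. Their construction needs local equations for claw trees, together with a hypothesis on these equations. We remove both requirements. For every permutation group on $\kappa$ states and every tree, we give an explicit complete intersection, with equations of degree at most $\kappa+1$, that defines the variety around every smooth point of no evolution. This bound is optimal. A second explicit complete intersection, with equations of degree at most $3\kappa+1$, defines the variety at all distributions with nondegenerate parameters simultaneously, on an open set independent of the tree topology. We show that the bound $\kappa+1$ cannot in general be kept in this second statement. We also find the least degree of local equations for the usual models of DNA evolution on every tree.

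## 1 Introduction

A Markov process on a tree determines a joint distribution at the leaves. The Zariski closure of these distributions is a phylogenetic variety, and the polynomials vanishing on it are called phylogenetic invariants. For equivariant models, which are attached to a group $G$ of permutations of the $\kappa$ states, Draisma and Kuttler [DK] reduced the computation of all invariants to the case of claw trees. That case is hard, and full systems of generators are very large. It is therefore natural to ask for only as many equations as the codimension, provided that they define the variety near the points relevant to biology.

This was achieved for the Kimura 3-parameter model in [CF08], and for abelian group-based models, in degree at most $|G|$, in [CFM15]. Some time-reversible models on small trees are treated in [CGHKP]. For general equivariant models the reference result is Theorem 5.4 of Casanellas, Fernández-Sánchez and Michałek [CFM]. It builds a complete intersection around *general* points of no evolution out of local equations for claw trees, under a *claw $d$-tree hypothesis*. The equations are supplied, and the hypothesis is checked, for $d=3$ and three models on four states. For the general Markov model the equations have degree $\kappa(\kappa-1)+1$.

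Our main result, Theorem 5.1, holds for every group and every tree with no further hypothesis. Its first part gives an explicit complete intersection, in degree at most $\kappa+1$, around all smooth points of no evolution. Its second part gives a single explicit complete intersection, in degree at most $3\kappa+1$, which is valid at *every* distribution with positive root distribution and invertible Markov matrices, however far from a point of no evolution. It is valid on an open set that contains such distributions for *all* tree topologies. Hence none of them lies on an extraneous component.

We then study how far the degrees can be lowered (Theorem 6.1). The general Markov model needs degree exactly $\kappa+1$. Cubics suffice whenever the permutation representation is multiplicity-free, in particular for all abelian group-based models. On trivalent trees with four states, the least degree is $5$ for the general Markov model and $3$ for the strand symmetric model, where [CFM] has $13$ in both cases. It is also $3$ for the Jukes–Cantor and Kimura models. One might hope for a single complete intersection in degree $\kappa+1$ valid at all nondegenerate complex parameters. Proposition 6.2 shows that this is impossible already for $\kappa=3$.

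The raw material is classical. We use the commutation equations of Strassen [St], which Allman and Rhodes [AR03] brought into phylogenetics, and rank conditions on flattenings [AR08, CF11]. For the general Markov model, these equations enter set-theoretic descriptions of the nondegenerate points, with many more equations than the codimension [AR03, ART]. Restricting general Markov equations to invariant tensors is the viewpoint of [CF23], where the equivariant variety is shown to be a component of the resulting linear section. Our induction on the tree, with its block triangular Jacobian, is modelled on [CFM]. The main new ingredient is a contraction of the commutation equations that trivializes the conormal bundle of the tripod variety over all nondegenerate distributions.

Section 2 fixes notation on representations. Section 3 introduces the varieties and proves the claw tree hypothesis in general. The equations are constructed in Section 4, and the main theorem is proved in Section 5. Section 6 deals with optimal degrees.

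## 2 Background on representations

We work over $\mathbb C$. Let $\Sigma$ be a set of $\kappa\ge2$ states and let $G\le\mathfrak S_\kappa$. Let $W=\mathbb C^\Sigma$ be the permutation representation, written in columns, with standard basis $(e_i)$. We identify $W$ with its dual through the bilinear form $x^Ty$. Put $\mathbf 1=\sum_i e_i$ and $W_0=\mathbf 1^\perp$, so that $W=\mathbb C\mathbf 1\oplus W_0$.

Write $W=\bigoplus_\chi\mathbb C^{m_\chi}\otimes N_\chi$, where $N_\chi$ runs over the irreducible representations of $G$. Let $\Pi_\chi$ be the isotypic projections, and set
$$m=\max_\chi m_\chi,\qquad \mu=\sum_\chi m_\chi,\qquad\text{so that}\quad m\le\mu\le\kappa .$$

A matrix $P\in\operatorname{End}_G(W)$ consists of one $m_\chi\times m_\chi$ block for each $\chi$. Let $\Delta_\chi(P)$ be the determinant of that block, with $\Delta_\chi=1$ if $m_\chi=0$, and let $\Delta=\prod_\chi\Delta_\chi$. These forms have degrees $m_\chi$ and $\mu$. By Cramer's rule,
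$$\Delta_\chi(P)\,P^{-1}\Pi_\chi\quad\text{and}\quad\Delta(P)\,P^{-1}\quad\text{are polynomial in }P.\tag{1}$$

Let $\mathcal L_n=(W^{\otimes n})^G$, and let $o_s$ be the number of $G$-orbits of ordered $s$-tuples of distinct states. Then
$$\dim\mathcal L_1=o_1,\qquad\dim\mathcal L_2=o_1+o_2,\qquad\dim\mathcal L_3=o_1+3o_2+o_3.$$

We regard tensors as multilinear forms on $W$. Matrices act by
$$\big(p\cdot(A_1,\dots,A_n)\big)(x_1,\dots,x_n)=p(A_1x_1,\dots,A_nx_n).$$
The *marginal* $p_S$, for $S\subset\{1,\dots,n\}$, is obtained by putting $\mathbf 1$ in the arguments outside $S$. In particular $\sigma(p):=p_\emptyset$ is the sum of the entries. For disjoint $I,J$, let $P_{I,J}$ be the marginal $p_{I\cup J}$ written as a $\kappa^{|I|}\times\kappa^{|J|}$ matrix. For two leaves we write $P_{ab}$. If $p\in\mathcal L_n$, these matrices are equivariant.

Let $q_S$ be the restriction of $p_S$ to $W_0^{\otimes S}$. The map $p\mapsto(q_S)_S$ is an isomorphism from $\mathcal L_n$ to the direct sum, over all $S$, of the spaces of invariant linear forms on $W_0^{\otimes S}$. Knowing $p_S$ is equivalent to knowing all $q_{S'}$ with $S'\subset S$.

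## 3 Equivariant models and their varieties

Trees have leaves $1,\dots,n$, with $n\ge3$, and no nodes of degree two. A *branch* at an interior node $v$ is a component of $T-v$.

Root $T$ at an interior node $r$. The parameters of the model are a vector $\pi\in W^G$ and a matrix $A^e\in\operatorname{End}_G(W)$ for each edge $e$. They give the tensor
$$p_{i_1\dots i_n}=\sum\pi_{i_r}\prod_{e=(v\to v')}A^e_{i_vi_{v'}},$$
where the sum is over the states at the interior nodes. Let $X_T\subset\mathcal L_n$ be the closure of the set of these tensors; it is called $CV_G(T)$ in [CFM]. It is an irreducible cone, independent of the root, and by [CFM, Theorem 3.5]
$$\dim X_T=o_1+|E(T)|\,o_2.\tag{2}$$
The stochastic phylogenetic variety is its section by $\sigma=1$. We write $c_T$ for the codimension of $X_T$ in $\mathcal L_n$. The tripod variety is denoted by $X_3$, and its codimension is $o_3$.

The *points of no evolution* are the tensors $\pi^{(n)}=\sum_i\pi_i\,e_i^{\otimes n}$ with $\pi\in W^G$. They arise when all $A^e$ are the identity.

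**Definition 3.1** (cf. [ART]). Put $\pi^r=\pi$, and $\pi^{v'}=(A^e)^T\pi^v$ for $e=(v\to v')$. The parameters are *nondegenerate* if every $A^e$ is invertible with $A^e\mathbf 1=\mathbf 1$, and $D_v=\operatorname{diag}(\pi^v)$ is invertible at every interior node $v$. The resulting tensor is a *nondegenerate point* of $X_T$. We denote by $X_T^\circ$ the set of nondegenerate points with $\sigma\ne0$.

A positive root distribution and invertible Markov matrices always give a point of $X_T^\circ$. Also, $\pi^{(n)}$ is nondegenerate if $\pi$ has no zero entry.

We shall use three elementary facts.

- Nondegenerate points are dense in $X_T$. Indeed, general parameters can be normalized to $A^e\mathbf 1=\mathbf 1$ by dividing rows by their sums and passing these sums towards the root.
- Nondegenerate parameters can be rerooted at any interior node. To move the root along $e=(v\to v')$, replace $A^e$ by $D_{v'}^{-1}(A^e)^TD_v$.
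- The marginal of a nondegenerate point on at least three leaves is nondegenerate for the induced tree, and all its matrices $P_{ab}$ are invertible. Indeed, summing out a leaf removes its edge, and suppressing a node of degree two multiplies two matrices.

**Lemma 3.2.** *If $c_T$ invariants have independent differentials at $p\in X_T$, then $X_T$ is smooth at $p$ and they generate its ideal on a neighbourhood of $p$.*

*Proof.* The scheme they define has a regular local ring of dimension $\dim X_T$ at $p$. This ring is a domain, and it surjects onto $\mathcal O_{X_T,p}$, which has the same dimension. So the two rings are equal. $\square$

**Lemma 3.3.** *Let $p\in X_T$ be nondegenerate and let $a\ne b$ be leaves. A linear form on $\mathcal L_n$ that depends only on the marginal on $\{a,b\}$ and vanishes on the tangent space $T_pX_T$ is zero.*

*Proof.* Letting all $M\in\operatorname{End}_G(W)$ act on $p$ at the leaf $a$, we obtain a linear subspace of $X_T$ through $p$. Its marginals $M^TP_{ab}$ fill $\mathcal L_2$. $\square$

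**Corollary 3.4.** *The claw $d$-tree hypothesis [CFM, 5.2] holds for all $G$ and all $d\ge3$.*

*Proof.* The hypothesis asks that the Jacobian of local equations for the claw tree keep its rank, at a general point of no evolution, when certain columns are deleted. These columns belong to the coordinates of the marginal on two leaves (see the proof of [CFM, Lemma 5.5]). A drop in rank would give a nonzero linear form as in Lemma 3.3. $\square$

## 4 Equations for the complete intersections

### 4.1 The tripod at points of no evolution

For $p\in\mathcal L_3$ and $x\in W$, let $P(x)$ be the matrix with entries $P(x)_{jk}=\sum_ix_ip_{ijk}$. Thus $P(\mathbf 1)=P_{23}$. The commutation equations are the rational functions
$$\Phi_p(x,x';y,z)=y^T\big(P(x)P_{23}^{-1}P(x')-P(x')P_{23}^{-1}P(x)\big)z .$$
They are homogeneous of degree one in $p$. Let $g=(A,B,C)$ be a triple of invertible equivariant matrices with $A\mathbf 1=\mathbf 1$. Replacing $p$ by $p\cdot g$ replaces $P(x)$ by $B^TP(Ax)C$, so
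$$\Phi_{p\cdot g}(x,x';y,z)=\Phi_p(Ax,Ax';By,Cz).\tag{3}$$
Since diagonal matrices commute, $\Phi$ vanishes at every nondegenerate point $\pi^{(3)}\cdot g$.

**Lemma 4.1.** *If $\pi$ has no zero entry, the derivative of $\Phi(x,x';y,z)$ at $\pi^{(3)}$ in the direction $\eta$ is*
$$\sum_{i,j,k\ \mathrm{distinct}}[x,x']_{ijk}\,y_jz_k\,\eta_{ijk},\qquad [x,x']_{ijk}=(x_i-x_j)(x'_k-x'_j)-(x'_i-x'_j)(x_k-x_j).$$

*Proof.* At $\pi^{(3)}$ we have $P(x)=\operatorname{diag}(\pi)\operatorname{diag}(x)$. Hence the $(j,k)$ entry of the derivative of $P(x)P_{23}^{-1}P(x')$ is
$$\sum_i(x_ix'_k-x_jx'_k+x_jx'_i)\,\eta_{ijk}.$$
Subtracting the same expression with $x$ and $x'$ exchanged gives the coefficient $[x,x']_{ijk}$. It is zero when two indices coincide. $\square$

Choose one triple $(i,j,k)$ in each $G$-orbit of triples of distinct states. Let $\mathcal E^{\rm loc}$ consist of the corresponding forms
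$$F_{ijk}=\Delta(P_{23})\,\Phi_p(e_j,e_i;e_j,e_k).$$

**Proposition 4.2.** *The set $\mathcal E^{\rm loc}$ consists of $o_3$ invariants of $X_3$ of degree $\mu+1$. If $\pi$ has no zero entry, the differential of $F_{ijk}$ at $\pi^{(3)}$ is a nonzero multiple of $\eta_{ijk}$. In particular, these differentials are independent.*

*Proof.* Use (1), Lemma 4.1 and the equality $[e_j,e_i]_{ljk}=\delta_{li}$. $\square$

### 4.2 The tripod at all nondegenerate points

The choice of arguments in $F_{ijk}$ is not preserved by (3), so Proposition 4.2 does not transfer to other points. We now make a choice that is preserved. Define
$$R_p(t,u,w)=\sum_{r,s\in\Sigma}p(e_r,e_s,t)\;\Phi_p\big(P_{21}^{-1}e_s,\ P_{21}^{-1}u;\ w,\ P_{13}^{-1}e_r\big).$$
Centre the first and last arguments by
$$\hat t=\sigma(p)\,t-p(\mathbf 1,\mathbf 1,t)\,\mathbf 1,\qquad \hat w=\sigma(p)\,w-p(\mathbf 1,w,\mathbf 1)\,\mathbf 1,$$
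and put
$$H_{t\otimes u\otimes w}(p)=\Delta(P_{23})\,\Delta(P_{13})\,\det(P_{21})\;R_p(\hat t,u,\hat w).$$
By linearity this defines $H_\xi$ for every $\xi\in W^{\otimes3}$.

For $\pi\in W^G$, let
$$K_\pi=\ker\big(\pi^\perp\otimes W_0\otimes\pi^\perp\to\pi^\perp,\quad t\otimes u\otimes w\mapsto(u^Tw)\,t\big).$$
Write $K=K_{\mathbf 1}$. Its dimension is $(\kappa-1)^3-(\kappa-1)=\kappa(\kappa-1)(\kappa-2)$, the number of triples of distinct states. Let $\mathcal E^{\rm glob}$ consist of the $H_\xi$ for $\xi$ in a basis of $K^G$.

**Lemma 4.3.** *Suppose that $\pi$ has no zero entry and that $\sum_i\pi_i\neq0$. For $\xi=\sum t\otimes u\otimes w\in K_\pi$, put*
$$f_\xi(i,j,k)=\sum t_k\Big(\frac{u_j}{\pi_j}-\frac{u_i}{\pi_i}\Big)w_j .$$
*If $f_\xi$ vanishes on all triples of distinct states, then $\xi=0$.*

*Proof.* Write $f=f_\xi$. By the definition of $K_\pi$,
$$f(i,i,k)=0,\qquad\sum_j\pi_jf(i,j,k)=0,\qquad\sum_k\pi_kf(i,j,k)=0 .$$
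For $i\ne k$, the second identity reduces to $f(i,k,k)=0$. For $i\neq j$, the third then reduces to $f(i,j,i)=0$. So $f$ vanishes identically.

Since each $u$ lies in $W_0$, we have
$$0=\sum_i\pi_if(i,j,k)=\Big(\sum_i\pi_i\Big)\sum t_k\frac{u_j}{\pi_j}w_j .$$
Therefore $\sum t_ku_iw_j=0$ for all $i,j,k$, that is, $\xi=0$. $\square$

**Proposition 4.4.** *The set $\mathcal E^{\rm glob}$ consists of $o_3$ invariants of $X_3$ of degree $2\mu+\kappa+1$. Their differentials are independent at every point of $X_3^\circ$.*

*Proof.* The function $R_p$ is linear in each of $P_{23}^{-1}$ and $P_{13}^{-1}$. Since $\Phi$ is alternating in its first two arguments, $P_{21}^{-1}$ enters only through its $2\times2$ minors, and linearly in them. By Jacobi's identity for complementary minors, these become polynomial after multiplication by $\det P_{21}$. So $H_\xi$ is a polynomial, by (1). The function $R_p$ has degree $-1$ in $p$, and centring adds $2$. Hence $H_\xi$ has degree $2\mu+\kappa+1$. It vanishes on $X_3$ because $\Phi$ vanishes at the nondegenerate points.

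Let $p=\pi^{(3)}\cdot g\in X_3^\circ$, where $g=(A,B,C)$ and all three matrices fix $\mathbf 1$. Under the action of $g$, the matrix $P_{21}$ becomes $B^TP_{21}A$ and $P_{13}$ becomes $A^TP_{13}C$. Moreover, $\sum_sMe_s\otimes M^{-T}e_s=\sum_se_s\otimes e_s$ for every invertible $M$. Together with (3), this gives
$$R_{p'\cdot g}(t,u,w)=R_{p'}(Ct,B^{-T}u,Bw)\tag{4}$$
for every $p'$ at which $R$ is defined.

At $\pi^{(3)}$ we have $\Phi=0$ and $P_{21}=P_{13}=\operatorname{diag}(\pi)$. Also $[e_k,x']_{ijk}=x'_j-x'_i$ for distinct $i,j,k$. By Lemma 4.1, the derivative of $R(t,u,w)$ at $\pi^{(3)}$ is therefore
$$\sum_{i,j,k\ \mathrm{distinct}}\frac{t_k}{\pi_k}\Big(\frac{u_j}{\pi_j}-\frac{u_i}{\pi_i}\Big)w_j\,\eta_{ijk}.\tag{5}$$

Now compute the centrings at $p$, and note that $\sigma(p)=\sum_i\pi_i\neq0$. The maps $t\mapsto C\hat t$ and $w\mapsto B\hat w$ send $W_0$ into $\pi^\perp$. They are injective on $W_0$, because modulo $\mathbf 1$ they equal $\sigma(p)C$ and $\sigma(p)B$. The matrix $B^{-T}$ preserves $W_0$, and $(B^{-T}u)^TB\hat w=\sigma(p)\,u^Tw$ for $u\in W_0$. Hence
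$$t\otimes u\otimes w\mapsto C\hat t\otimes B^{-T}u\otimes B\hat w$$
defines an equivariant injection $K\to K_\pi$, which we write $\xi\mapsto\xi'$.

Since $R_p=0$, the derivatives of the centrings and of the determinants do not contribute to $d_pH_\xi$. By (4) and (5), up to a nonzero factor independent of $\xi$,
$$d_pH_\xi(\eta\cdot g)=\sum_{i,j,k\ \mathrm{distinct}}\pi_k^{-1}f_{\xi'}(i,j,k)\,\eta_{ijk}.$$
By Lemma 4.3, $\xi\mapsto\big(\pi_k^{-1}f_{\xi'}(i,j,k)\big)$ is an equivariant injection from $K$ to the space of functions on triples of distinct states. The dimensions agree, so it is an isomorphism. It therefore identifies $K^G$ with the invariant functions, and $\dim K^G=o_3$. A nonzero invariant function defines a nonzero linear form on $\mathcal L_3$, which proves the independence. $\square$

### 4.3 From tripods to trees

Let $I,J$ be disjoint nonempty sets of leaves and let $a,b$ be leaves. Suppose there is an interior node $v$ such that no branch at $v$ meets both $I\cup\{a\}$ and $J\cup\{b\}$. Then every nondegenerate point satisfies
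$$P_{I,J}-P_{I,b}\,P_{ab}^{-1}\,P_{a,J}=0.\tag{6}$$
Indeed, root the tree at $v$, and let $M_S$ be the transition matrix from $v$ to the joint states of a set $S$ of leaves. Each of the four matrices in (6) has the form $P_{S,S'}=M_S^TD_vM_{S'}$, and $M_a,M_b$ are invertible. We call $(a,b)$ the *pivot*.

Let $Z$ be the left side of (6). If $h\in W^{\otimes J}$ lies in the isotypic component of $\chi$, so does $P_{a,J}h$. Hence, by (1), for every $f\in W^{\otimes I}$,
$$\Delta_\chi(P_{ab})\,f^TZh\quad\text{is an invariant of degree }m_\chi+1.\tag{7}$$

**Proposition 4.5.** *For every tree $T$ one can construct a set $\mathcal F_T$ of invariants, and for every interior node $v$ a triple $\tau(v)$ of leaves in three different branches at $v$, with the following properties.*

1. *The set $\mathcal F_T$ has $c_T-o_3|\mathrm{Int}(T)|$ elements, all of degree at most $m+1$.*
2. *Let $p\in X_T$ be nondegenerate. For each $v$, take $o_3$ invariants of $X_3$ with independent differentials at $p_{\tau(v)}$, and compose them with the marginalization onto $\tau(v)$. These polynomials, together with $\mathcal F_T$, have independent differentials at $p$.*
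3. *Let $p\in\mathcal L_n$ be a zero of $\mathcal F_T$ such that all $P_{ab}$ are invertible and all $p_{\tau(v)}$ are nondegenerate points of $X_3$. Then $p$ is a nondegenerate point of $X_T$.*

*Proof.* For the tripod take $\mathcal F_T=\emptyset$. Let $n\ge4$, let $T'$ be the tree induced on $1,\dots,n-1$, and keep the equations and triples constructed for $T'$.

Let $v$ be the neighbour of the leaf $n$. Choose leaves $a,b\neq n$ in different branches at $v$. Let $L_a$ be the set of leaves in the branch of $a$, and let $L_b=\{1,\dots,n-1\}\setminus L_a$. We distinguish two cases.

- If $v$ is trivalent, it is not a node of $T'$. Put $\tau(v)=(a,b,n)$, and call the sets $\{n\},\{a,n\},\{b,n\},\{a,b,n\}$ *basic*.
- Otherwise $v$ is a node of $T'$. Call only $\{n\}$ and $\{a,n\}$ *basic*, and choose a leaf $b'$ in a branch containing none of $a,b,n$.

To each non-basic set $S\ni n$ we attach an identity (6) with $J=S\setminus I$, using the first applicable row of this table.

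| Condition | $I$ | Pivot |
|---|---|---|
| $S$ meets $L_a\setminus\{a\}$ | $S\cap L_a$ | $(a,b)$ |
| $S$ meets $L_b\setminus\{b\}$ | $S\cap L_b$ | $(b,a)$ |
| $S=\{b,n\}$ or $\{a,b,n\}$ | $S\setminus\{n\}$ | $(a,b')$ |

Restricted to $W_0^{\otimes I}\times W_0^{\otimes J}$, this identity reads
$$q_S-\rho_S=0.\tag{8}$$
Here $\rho_S$ is a rational function whose values are invariant forms on $W_0^{\otimes S}$. In the product in (6), only the last factor involves the leaf $n$. So $\rho_S$ depends only on those $q_{S'}$ for which $n\notin S'$, or $S'$ is basic, or $S'$ has fewer elements outside $\{a,b,n\}$ than $S$. The system (8) is thus triangular.

Choose pairs $(f,h)\in W_0^{\otimes I}\times W_0^{\otimes J}$, with each $h$ isotypic, whose evaluations are a system of coordinates for $q_S$. Add the corresponding polynomials (7) to $\mathcal F_{T'}$. Doing this for all non-basic $S\ni n$ defines $\mathcal F_T$. Where the pivot matrices are invertible, the new equations are the coordinates of (8) multiplied by units.

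*Proof of 1.* In the first case the basic sets carry $\dim\mathcal L_3-\dim\mathcal L_2=2o_2+o_3$ coordinates, and $T$ has two more edges and one more interior node than $T'$. In the second case they carry $\dim\mathcal L_2-\dim\mathcal L_1=o_2$ coordinates, and $T$ has one more edge. We added one equation for every other coordinate involving $n$. The count follows from (2) by induction.

*Proof of 2.* Consider a linear relation among the differentials. The coordinates $q_S$ with $S\ni n$ non-basic occur only in the new elements of $\mathcal F_T$. By triangularity, these elements have coefficient zero.

In the first case, the relation now says that a combination of the tripod differentials at $p_{\tau(v)}$ involves no $q_S$ with $n\in S$. This combination depends only on the marginal on $\{a,b\}$, so it is zero by Lemma 3.3, and its coefficients vanish. In both cases the remaining coefficients vanish by induction.

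*Proof of 3.* By induction, the marginal of $p$ on $1,\dots,n-1$ comes from nondegenerate parameters on $T'$. We extend them to nondegenerate parameters on $T$ whose image $\tilde p$ has this marginal and the same basic coordinates as $p$. Both tensors then satisfy (8), so $p=\tilde p$.

In the second case, root $T'$ at $v$, and let $M_a$ be the transition matrix from $v$ to $a$. Give the new edge the matrix $(M_a^TD_v)^{-1}P_{an}$. It is equivariant and invertible. It fixes $\mathbf 1$ because $P_{an}\mathbf 1=M_a^TD_v\mathbf 1$, and it reproduces $P_{an}$.

In the first case, $v$ subdivides an edge $e$ of $T'$, with ends $v'$ on the side of $a$ and $v''$ on the side of $b$. By symmetry we may assume that $v'$ is interior, and we take it as the root. Let $M_a$ and $M_b$ be the transition matrices from $v'$ to $a$ and from $v''$ to $b$. Write $p_{\tau(v)}=\pi^{(3)}\cdot(A,B,C)$ with nondegenerate parameters, and put $D=\operatorname{diag}(\pi)$. Then
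$$M_a^TD_{v'}A^eM_b=P_{ab}=A^TDB .$$
Give the edges $v'\to v$, $v\to v''$ and $v\to n$ the invertible equivariant matrices
$$D_{v'}^{-1}M_a^{-T}A^TD,\qquad BM_b^{-1},\qquad C .$$
The product of the first two is $A^e$. Hence all three fix $\mathbf 1$, and the marginal on $1,\dots,n-1$ is unchanged. The joint distribution of $a$ and $v$ is $A^TD$. So $D_v=D$, and the marginal on $\tau(v)$ is $p_{\tau(v)}$. $\square$

## 5 The main result

Define
$$\mathcal E_T^{\rm loc}=\mathcal F_T\cup\{F(p_{\tau(v)}):F\in\mathcal E^{\rm loc},\ v\in\mathrm{Int}(T)\},$$
and define $\mathcal E_T^{\rm glob}$ in the same way from $\mathcal E^{\rm glob}$. Each of these sets consists of exactly $c_T$ homogeneous invariants.

**Theorem 5.1.** *Let $G\le\mathfrak S_\kappa$ be any permutation group, and let $T$ be any tree on $n\ge3$ leaves without nodes of degree two.*

**(a)** *The $c_T$ equations $\mathcal E_T^{\rm loc}$ have degree at most $\mu+1\le\kappa+1$. They define $X_T$ scheme-theoretically on an open set containing every point of no evolution $\pi^{(n)}$ for which $\pi$ has no zero entry. If $c_T>0$, all other points of no evolution are singular points of $X_T$.*

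**(b)** *The $c_T$ equations $\mathcal E_T^{\rm glob}$ have degree at most $2\mu+\kappa+1\le3\kappa+1$. There is an open set $U\subset\mathcal L_n$, depending only on $G$ and $n$ and containing $X_{T'}^\circ$ for every tree $T'$ on $n$ leaves, on which these equations define $X_T$ scheme-theoretically. Moreover $X_T\cap U=X_T^\circ$, and this variety is smooth.*

*Proof.* The degrees are given by Propositions 4.2, 4.4 and 4.5.

(a) Every marginal of $\pi^{(n)}$ on three leaves is $\pi^{(3)}$. So the statement for $\pi$ without zero entries follows from Proposition 4.2, part 2 of Proposition 4.5 and Lemma 3.2.

For the last assertion, call a word in $\Sigma^n$ *simple* if it is constant on each side of some edge. Let $\mathcal T\subset\mathcal L_n$ be the space of tensors supported on simple words. Its dimension is $o_1+|E(T)|o_2=\dim X_T$. If $\pi$ has no zero entry, varying one edge matrix at a time shows that $\mathcal T\subset T_{\pi^{(n)}}X_T$. By continuity this inclusion holds for all $\pi\in W^G$.

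Suppose that $\pi$ vanishes on an orbit $O$. Take the root vector $\pi+s\sum_{i\in O}e_i$ and the identity on the interior edges. On the pendant edges take the identity matrix with its rows in $O$ replaced by $\mathbf 1^T$. The resulting tensor is $\pi^{(n)}+s|O|\,\mathbf 1^{\otimes n}$, so $\mathbf 1^{\otimes n}$ is a tangent vector at $\pi^{(n)}$. If $c_T>0$, some word is not simple, and $\mathbf 1^{\otimes n}\notin\mathcal T$. The tangent space then has dimension greater than $\dim X_T$.

(b) We first check that $X_3^\circ$ is open in $X_3$. The tensors $\mathbf 1^{(3)}\cdot(A,B,C)$, with $A,B,C$ invertible and equivariant, form a dense orbit in $X_3$, which is therefore open. On this orbit $P_{12}=A^T\operatorname{diag}(C\mathbf 1)B$, and similarly for $P_{13}$ and $P_{23}$. Normalizing rows, we see that $X_3^\circ$ is the part of the orbit where these three matrices are invertible and $\sigma\ne0$.

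Let $Y\subset\mathcal L_3$ be the zero set of $\mathcal E^{\rm glob}$. By Proposition 4.4 and Lemma 3.2, $Y$ coincides with $X_3$ near each point of $X_3^\circ$. Hence $Y\setminus X_3^\circ$ is closed. Put
$$U=\{p\in\mathcal L_n:\ \text{all }P_{ab}\text{ are invertible, and }p_\tau\notin Y\setminus X_3^\circ\text{ for all ordered triples }\tau\text{ of distinct leaves}\}.$$
This set is open, it does not depend on $T$, and it contains $X_{T'}^\circ$ for every $T'$.

Let $p\in U$ be a zero of $\mathcal E_T^{\rm glob}$. Every $p_{\tau(v)}$ lies in $Y$, hence in $X_3^\circ$. By part 3 of Proposition 4.5, $p\in X_T^\circ$. By Proposition 4.4, part 2 of Proposition 4.5 and Lemma 3.2, the variety $X_T$ is smooth at $p$ and $\mathcal E_T^{\rm glob}$ generates its ideal near $p$. $\square$

## 6 Optimal degrees for usual models

Throughout this section $c_T>0$. This excludes only the tripod with $\kappa=2$.

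Let $\delta(G,T)$ be the least $d$ such that the invariants of degree at most $d$ define $X_T$ scheme-theoretically near $\mathbf 1^{(n)}$. Equivalently, their differentials span the conormal space at this point. By Lemma 3.2, a complete intersection can then be chosen among them. Invertible equivariant diagonal matrices, acting at one leaf, carry $\mathbf 1^{(n)}$ to any other smooth point of no evolution. So all these points give the same number.

**Theorem 6.1.**

**(a)** *We always have $\delta(G,T)\le\min(\mu,\ m^5+m)+1$. If $T$ has no trivalent node, then $\delta(G,T)\le m+1$.*

**(b)** *For the general Markov model, $G=\{1\}$, we have $\delta(G,T)=\kappa+1$.*

**(c)** *If $G$ is generated by an involution without fixed points, as in the strand symmetric model, then $\delta(G,T)=\kappa/2+1$.*

**(d)** *Let $m=1$ and $\kappa\ge3$. Then $\delta(G,T)=3$ if $T$ has a trivalent node, and $\delta(G,T)=2$ otherwise.*

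Part (d) covers the Jukes–Cantor model, both Kimura models, and the group-based model of every abelian group of order at least three. We prove the four parts in turn.

### 6.1 Upper bounds for all models

By Propositions 4.2 and 4.5, the conormal space at $\mathbf 1^{(n)}$ is spanned by the differentials of $\mathcal F_T$ and the forms $(\eta_{\tau(v)})_{ijk}$ with $i,j,k$ distinct. It remains to obtain these forms from invariants of low degree.

Suppose that $v$ has degree at least four, and add to $\tau(v)$ a leaf from a fourth branch. Then $(\eta_{\tau(v)})_{ijk}$ is the sum over $l$ of the entries $ijkl$ of the marginal on these four leaves. For each $l$, split the four leaves into pairs $I,J$ so that the word $ijkl$ is constant on neither pair. Take (6) with a pivot in $I\times J$, and consider the entry indexed by this word.

The relevant row of $P_{I,b}$ and column of $P_{a,J}$ both vanish at $\mathbf 1^{(n)}$. So the differential of this entry is the entry $ijkl$ of the marginal of $\eta$. Decomposing the basis vector of the column into isotypic parts, we see that it is a combination of differentials of invariants (7). Thus degree $m+1$ suffices at such nodes, which proves the second assertion of (a).

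For the first assertion, the bound $\mu+1$ is in Theorem 5.1. It remains to prove the bound $m^5+m+1$ for the tripod. Let $\Phi^\chi$ be obtained from $\Phi$ by replacing $P_{23}^{-1}$ with $P_{23}^{-1}\Pi_\chi$. Then $\Phi=\sum_\chi\Phi^\chi$, and each $\Phi^\chi$ satisfies (3).

Choosing bases of the $N_\chi$ decomposes $W$ into subspaces of dimension at most $m$, each stable under $\operatorname{End}_G(W)$. Fix four of them, $Y_1,\dots,Y_4$, allowing repetitions. Let $\varepsilon_\chi$ be the restriction of $\Phi^\chi_{\mathbf 1^{(3)}}$ to $Y_1\times\dots\times Y_4$. These vectors lie in a space of dimension at most $m^4$, so their linear relations are spanned by relations with at most $m^4+1$ terms.

Let $\sum\lambda_\chi\varepsilon_\chi=0$ be such a short relation. Every nondegenerate point can be written as $\mathbf 1^{(3)}\cdot(A,B,C)$ with $A\mathbf 1=\mathbf 1$, by absorbing $\pi$ into $B$. By (3), the function $\sum\lambda_\chi\Phi^\chi(x,x';y,z)$ vanishes at all these points when the arguments lie in $Y_1\times\dots\times Y_4$. Clearing denominators by (1) gives an invariant of degree at most $m(m^4+1)+1$.

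The relation $\sum\varepsilon_\chi=0$ is a combination of short relations. So the differentials of these invariants span those of all the $\Phi(x,x';y,z)$, which span the conormal space by Proposition 4.2. This proves (a). $\square$

### 6.2 The general Markov model

We use the standard lower bound for equations of secant varieties (see [LM]). Suppose that $G$ acts freely on $\Sigma$ with $r$ orbits. In an equivariant matrix, one row from each orbit can then be chosen arbitrarily. Putting the identity on the interior edges, we see that $X_T$ contains every linear combination of $r$ tensors of the form
$$\sum_{\gamma\in G}\gamma(f_1\otimes\dots\otimes f_n).$$
Such tensors span $\mathcal L_n$. If a form of degree at most $r$ vanishes on $X_T$, its full polarization vanishes on this spanning set, so the form is zero. Hence
$$\delta(G,T)\ge r+1.\tag{9}$$
For $G=\{1\}$ we have $r=\kappa$. Together with Theorem 5.1, this proves (b). $\square$

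### 6.3 The strand symmetric model

Write the involution as $i\mapsto\bar i$. Here $m=r=\kappa/2$, so (9) gives the lower bound in (c).

Let $\mathcal S$ be the span of the differentials at $\mathbf 1^{(3)}$ of the tripod invariants of degree at most $m+1$. By Section 6.1, it suffices to show that $\mathcal S$ contains every $\eta_{ijk}$ with $i,j,k$ distinct.

Let $x,x'$ be both even or both odd under the involution, and let $z$ be even or odd. Then $P(x)z$ and $P(x')z$ lie in the same isotypic component. So a single factor $\Delta_\chi(P_{23})$ clears the denominator of $\Phi(x,x';y,z)$, giving an invariant of degree $m+1$. By Lemma 4.1 and linearity in $z$,
$$\sum_i[x,x']_{ijk}\,\eta_{ijk}\in\mathcal S\quad\text{for all }j,k.\tag{10}$$

If $l,j,k$ lie in three different orbits, take $x=e_j\pm e_{\bar j}$ and $x'=e_l\pm e_{\bar l}$ with equal signs. Then (10) is $\eta_{ljk}\pm\eta_{\bar ljk}$, so $\eta_{ljk}\in\mathcal S$.

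If $j,k$ lie in different orbits, take $x=e_j-e_{\bar j}$ and $x'=e_k-e_{\bar k}$. Then (10) is
$$\sum_{i\neq j,k}(x_i+x'_i-1)\,\eta_{ijk}.$$
Consider the torus of triples $(D,D^{-1},\mathrm{Id})$, with $D$ diagonal, invertible and equivariant. It fixes $\mathbf 1^{(3)}$ and preserves $X_3$, so it preserves $\mathcal S$. It scales $\eta_{ijk}$ by $D_{ii}/D_{jj}$. The part of weight zero in the last sum is $-2\eta_{\bar jjk}$, which therefore lies in $\mathcal S$.

Finally, $\mathcal S$ is stable under permutations of the three leaves. This covers all triples of distinct states and proves (c). $\square$

### 6.4 The Jukes–Cantor, Kimura and group-based models

The upper bounds in (d) follow from (a). We have $\delta(G,T)\ge2$ because $X_T$ is not a linear space: it contains $\mathbf 1^{\otimes n}$, which is not in its tangent space $\mathcal T$ at $\mathbf 1^{(n)}$.

Since $m=1$, the group $G$ is transitive, so $q_S=0$ for $|S|=1$. Consider the matrix that fixes $\mathbf 1$ and multiplies $W_0$ by $\lambda$. Acting at all three leaves, it preserves $X_3$ and multiplies $q_S$ by $\lambda^{|S|}$. So the ideal of $X_3$ is homogeneous for a grading in which the variables have weights $0$, $2$ and $3$.

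For a monomial of degree at most two, the weight determines its degree in the variables $q_{\{1,2,3\}}$. Hence the invariants of degree at most two are spanned by invariants that are homogeneous in these variables. By Euler's identity, their differentials at $\mathbf 1^{(3)}$ vanish on the component of $\mathbf 1^{(3)}$ in $W_0^{\otimes3}$, namely on
$$\eta=\sum_l\big(e_l-\mathbf 1/\kappa\big)^{\otimes3}.$$
For distinct $i,j,k$ we have $\eta_{ijk}=2/\kappa^2\ne0$.

Let $v$ be a trivalent node of $T$. Let $\iota:\mathcal L_3\to\mathcal L_n$ be the linear map that copies each of the three states to all leaves of the corresponding branch at $v$. It sends $X_3$ into $X_T$ and $\mathbf 1^{(3)}$ to $\mathbf 1^{(n)}$. So the differentials of all invariants of $X_T$ of degree at most two vanish on $\iota(\eta)$. But $\iota(\eta)\notin\mathcal T$, since it has nonzero entries at words with three different letters. Therefore $\delta(G,T)\ge3$. This completes the proof of Theorem 6.1. $\square$

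### 6.5 Degree $\kappa+1$ does not suffice at all nondegenerate points

The two parts of Theorem 5.1 cannot in general be merged.

**Proposition 6.2.** *Let $\kappa=3$ and $G=\{1\}$, so that $X_3$ has codimension six. The least $d$ such that six invariants of degree at most $d$ define $X_3$ scheme-theoretically on a neighbourhood of $X_3^\circ$ is $5$.*

*Proof.* For $\Sigma=\{1,2,3\}$ and distinct $i,j,k$,
$$[x,x']_{ijk}=-\operatorname{sgn}(ijk)\det(\mathbf 1,x,x').$$

Take the six quintics $\det(P_{23})\,\Phi_p(e_1,e_2;\hat w,z)$, with $w$ in a basis of $W_0$ and $z$ in a basis of $W$. At a point $\pi^{(3)}\cdot g\in X_3^\circ$, with $g=(A,B,C)$, their derivatives in the direction $\eta\cdot g$ are a common nonzero multiple of
$$\sum\operatorname{sgn}(ijk)\,(B\hat w)_j(Cz)_k\,\eta_{ijk}.$$
They are independent, because no nonzero diagonal matrix has all its columns in $\pi^\perp$. So degree five suffices.

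For the lower bound we use the following result [LW, Theorem 1.3]: the ideal of $X_3$ is generated by a single irreducible $GL_3\times GL_3\times GL_3$-module of quartics, given by Strassen's commutation equations. This module is spanned by the polynomials
$$y^T\big(P(x)\operatorname{adj}(P(x_0))P(x')-P(x')\operatorname{adj}(P(x_0))P(x)\big)z .$$

Let $g=(A,B,C)$ consist of invertible matrices with rows $a_i,b_j,c_k$. The derivative of this quartic at $\mathbf 1^{(3)}\cdot g$ in the direction $\eta\cdot g$ is
$$\det A\,\det B\,\det C\sum_{i,j,k\ \mathrm{distinct}}\operatorname{sgn}(ijk)\,\theta(a_i,b_j,c_k)\,\eta_{ijk},\tag{11}$$
where $\theta(a,b,c)=-\det(x_0,x,x')\,(ax_0)(by)(cz)$. To see this, we may assume by continuity that $\pi=Ax_0$ has no zero entry, and put $D=\operatorname{diag}(\pi)$. The value of the quartic at $p'\cdot g$ is then $\det B\det C$ times the value of
$$\det(P_{23})\,\Phi(D^{-1}Ax,D^{-1}Ax';By,Cz)$$
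at $p'\cdot(D,\mathrm{Id},\mathrm{Id})$, and Lemma 4.1 gives (11). By linearity, every quartic invariant has a derivative of the form (11), for some trilinear form $\theta$.

Suppose that six quartic invariants have independent differentials on $X_3^\circ$. Collect their trilinear forms into a map $\theta$ with values in $\mathbb C^6$. Let $\Omega$ be the affine plane of row vectors with sum one. The polynomial
$$Q(A,B,C)=\det\big(\theta(a_i,b_j,c_k)\big)_{i,j,k\ \mathrm{distinct}}$$
on $\Omega^9$ is nonzero whenever $A,B,C$ are invertible. The three determinants are irreducible on $\Omega^9$, so
$$Q=\lambda\,(\det A)^\alpha(\det B)^\beta(\det C)^\gamma,\qquad\lambda\ne0.$$

*Step 1: one of the exponents is zero.* Two points of $\Omega^3$ that differ in at least two components occur among the six points $(a_i,b_j,c_k)$ for suitable invertible $A,B,C$. Their images under $\theta$ are therefore independent. In particular $\theta$ has no zero on $\Omega^3$, and it defines a morphism $\Omega^3\to\mathbb P^5$.

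Since $\dim\Omega^3=6$, every nonempty fibre has positive dimension, and two points of a fibre differ in only one component. So at each $(a,b,c)$ one of the linear maps $\theta(\cdot,b,c)$, $\theta(a,\cdot,c)$, $\theta(a,b,\cdot)$ has a nonzero kernel. These are closed conditions. By irreducibility and symmetry, we may assume that the first holds everywhere.

A kernel vector $u$ has sum zero, because $\theta$ has no zero on $\Omega^3$. Such vectors form a projective line, and the set of $([u],b,c)$ with $\theta(u,b,c)=0$ has dimension at least four. Hence, for some fixed $u\neq0$, the set $\{(b,c)\in\Omega^2:\theta(u,b,c)=0\}$ has dimension at least three. It therefore contains points $(b_2,c_3)$ and $(b_3,c_2)$ with $b_2\ne b_3$ and $c_2\ne c_3$.

Complete these rows to invertible matrices $B,C$. Then $Q$ is unchanged under $a_1\mapsto a_1+su$. For general $a_2,a_3$, however, $\det A$ is a nonconstant function of $s$. Thus $\alpha=0$.

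*Step 2: this is impossible.* Since $\alpha=0$, we may put $a_1=a_2=a_3=a$. View $\theta(a,\cdot,\cdot)$ as a linear map from $3\times3$ matrices to $\mathbb C^6$. It is injective on the span of the $b_j^Tc_k$, $j\ne k$, whenever $B$ and $C$ are invertible with nonzero row sums. Its kernel therefore has a basis $M_1,M_2,M_3$.

Let $y_i,z_i$ be the columns of $B^{-1},C^{-1}$. The span just mentioned is defined by the three equations $y_i^TMz_i=0$. So the polynomial
$$Q'=\det\big(y_i^TM_lz_i\big)_{i,l}$$
is nonzero whenever $(y_i)$ and $(z_i)$ are bases in which $\mathbf 1$ has no zero coordinate. Its irreducible factors are thus among $\det(y_1,y_2,y_3)$, the $\det(\mathbf 1,y_i,y_j)$, and their analogues in $z$.

Since $Q'$ has degree three in $y$ and degree three in $z$, it is a nonzero multiple of $\det(y_1,y_2,y_3)\det(z_1,z_2,z_3)$. But exchanging $(y_1,z_1)$ with $(y_2,z_2)$ preserves this product and changes the sign of $Q'$. This is a contradiction. $\square$

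**Remark 6.3.** The obstruction in Proposition 6.2 concerns complex parameters. We do not claim that the bound $3\kappa+1$ in Theorem 5.1(b) is optimal, and we have not determined $\delta(G,T)$ for every group.
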